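\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vv}{\boldsymbol{v}}

\begin{document}

\title[The joint spectrum of exponents in all integer bases]{On the joint spectrum of approximation exponents in all integer bases}
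\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponents $v_b(\xi)$ and $v_b'(\xi)$ measure how well a real number $\xi$ is approximated by rationals whose expansion in base $b$ is finite, respectively eventually periodic, and $1+v_1(\xi)$ is the irrationality exponent. We determine the values that these exponents take simultaneously in all bases $b\ge 2$. This solves a problem of Amou and Bugeaud (J. Lond. Math. Soc. 2010) in full. We also find the Hausdorff and packing dimension of every joint level set, and show that they do not change if $\xi$ must be normal to each base with $v_b=0$. The proof goes through a necessary and sufficient criterion, with a dimension formula, for countably many arbitrary sets of denominators. We place $\xi$ next to a sparse sequence of fractions of the required types, and show that for almost all choices of these fractions no other rational interferes.
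\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J04, 11J82, 11J83, 11K16, 11K55}

\section{Approximation exponents attached to integer bases}\label{s1}

Let $\xi$ be an irrational real number, let $b\ge 2$ be an integer, and write $\|\cdot\|$ for the distance to the nearest integer. Following Amou and Bugeaud \cite{AB}, put
\begin{align*}
v_1(\xi)&:=\sup\{v:\ \|q\xi\|<q^{-v}\ \text{for infinitely many } q\in\N\},\\
v_b(\xi)&:=\sup\{v:\ \|b^n\xi\|<b^{-nv}\ \text{for infinitely many } n\in\N\},\\
v_b'(\xi)&:=\sup\{v:\ \|b^r(b^s-1)\xi\|<b^{-(r+s)v}\ \text{for infinitely many } (r,s)\in\N^2\},
\end{align*}
where $\N=\{1,2,\dots\}$. Thus $1+v_1(\xi)$ is the \textit{irrationality exponent} of $\xi$. The other two exponents describe the expansion of $\xi$ in base $b$. The exponent $v_b$ detects long runs of the digit $0$ or $b-1$, and $v_b'$ detects long repetitions that start early. Their relation to $v_1$ tells us how much of the irrationality exponent is visible in the digits. Their dependence on $b$ tells us how much one expansion determines about another.

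Lebesgue almost every $\xi$ has $v_1(\xi)=1$ and $v_b(\xi)=v_b'(\xi)=0$ for all $b$. For a single exponent the exceptional sets are well understood:
\begin{align*}
\dim_H\{\xi: v_1(\xi)\ge v\}&=\frac{2}{1+v} &&\text{for } v\ge 1, \text{ see \cite{Jarnik,Bes}},\\
\dim_H\{\xi: v_b(\xi)\ge v\}=\dim_H\{\xi: v_b'(\xi)\ge v\}&=\frac{1}{1+v} &&\text{for } v\ge 0, \text{ see \cite{BF}}.
\end{align*}
Here $\dim_H$ is the Hausdorff dimension, and $\dim_P$ will denote the packing dimension; see \cite{Falconer}. The exponents are tied together by three elementary relations.

\begin{lemma}\label{necessary}
Let $\xi$ be irrational and write $v_1,v_b,v_b'$ for its exponents. For all integers $b,c\ge 2$ and $m,n\ge 1$ we have
\begin{gather}
v_1\ge 1,\qquad 0\le v_b\le v_b'\le v_1, \label{R1}\\
(1+v_c)\,m\log c\ \ge\ (1+v_b)\,n\log b \qquad \text{if } b^n \text{ divides } c^m, \label{R2}\\
n\,(1+v_c')\ \ge\ 1+v_b' \qquad \text{if } b^n=c^m. \label{R3}
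\end{gather}
\end{lemma}

The short proof is deferred to Section~\ref{s8}. If neither $b$ nor $c$ is a perfect power then \eqref{R3} is trivial. Amou and Bugeaud asked whether, for such bases, \eqref{R1} and \eqref{R2} are the only restrictions. The question also appears in \cite[Chapter~7]{Bubook}.

\begin{problem}[Amou and Bugeaud \cite{AB}]
Let $\cB_0$ be the set of integers $b\ge 2$ that are not perfect powers. Suppose that $v_1$ and $v_b,v_b'$ $(b\in\cB_0)$ are elements of $[0,\infty]$ satisfying \eqref{R1} and \eqref{R2}. Is there a real number $\xi$ with
\[
v_1(\xi)=v_1,\qquad v_b(\xi)=v_b,\qquad v_b'(\xi)=v_b'\qquad (b\in\cB_0)\,?
\]
\end{problem}

The paper \cite{AB} realizes various ranges of the triple $(v_1,v_b,v_b')$ for one base, and treats all bases at once when the prescribed values are large enough. To our knowledge the general case has remained open. The difficulty lies in the upper bounds. Countably many lower bounds can be imposed by means of sets with large intersection \cite{Fal94}. But suppose that we want $v_2(\xi)=5$ and $v_3(\xi)=0$. Then we work inside a set of dimension $1/6$ and must remove a set of dimension $1$, so comparing dimensions is of no use. The trivial bound for the distance between two distinct fractions is also too weak to force an exponent to be small.

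We go beyond the known results in two directions.
\begin{itemize}
\item In Section~\ref{s2} we answer the Problem affirmatively in all cases, and extend the answer to bases that are perfect powers. We compute the dimensions of the joint level sets and decide to which bases their elements can be normal.
\item In Section~\ref{s3} we replace the denominators $b^n$ and $b^r(b^s-1)$ by any countable family of sets of positive integers. The problem of prescribing the exponents becomes a question about divisibility alone.
\end{itemize}

\subsection{A note on related work}\label{related}
Several ingredients of our argument have been used before.
\begin{itemize}
\item Cantor sets built from intervals placed next to rationals go back to Jarn\'ik \cite{Jarnik}. Becher, Bugeaud and Slaman \cite{BBS} use the natural measure on such a set to fix one irrationality exponent. Recently Shynarbek, Kadyrov, Tahir and Orynbassar \cite{SKTO} determined the joint spectrum of three exponents of quadratic approximation. They exclude unwanted approximants by counting close pairs of centres and applying the Borel--Cantelli lemma. Lemma~\ref{key} below has the same form as their estimate.
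\item For uniform approximation of matrices, Moshchevitin \cite[Theorem~12]{Mos} and Hussain, Schleischitz and Ward \cite{HSW} fix the intended approximants first, and then bound the measure of the completions that acquire a competitor. We use this technique with the later stages of a Cantor construction in place of additional columns.
\end{itemize}
The uniform analogue of $v_b$ was studied by Bugeaud and Liao \cite{BL}. It is not considered here.

\section{The joint spectrum in all bases}\label{s2}

\subsection{Existence and dimension}
Let $\cB$ be any non-empty set of integers $b\ge2$, and let $\vv=(v_1,(v_b,v_b')_{b\in\cB})$ be a family of elements of $[0,\infty]$. Define the joint level set
\[
E(\vv):=\{\xi\in\R\setminus\Q:\ v_1(\xi)=v_1,\ \ v_b(\xi)=v_b \text{ and } v_b'(\xi)=v_b' \text{ for all } b\in\cB\}.
\]
We call $\vv$ \textit{admissible} if \eqref{R1}, \eqref{R2} and \eqref{R3} hold for all $b,c\in\cB$ and $m,n\ge1$. We put $1/\infty=0$, and intervals always have non-empty interior. Our main result is as follows.

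\begin{theorem}\label{main}
The set $E(\vv)$ is non-empty if and only if $\vv$ is admissible. In that case, for every interval $I$,
\begin{equation}\label{dimformula}
\dim_H (E(\vv)\cap I)=\min\left\{\frac{2}{1+v_1},\ \inf_{b\in\cB}\frac{1}{1+v_b'}\right\},\qquad \dim_P (E(\vv)\cap I)=1.
\end{equation}
\end{theorem}

The choice $\cB=\cB_0$ gives the following.

\begin{corollary}\label{ABcor}
The problem of Amou and Bugeaud has a positive answer. For every choice of exponents allowed there, each interval contains uncountably many solutions $\xi$.
\end{corollary}

\begin{remark}
For a single base, the set of triples $(v_1(\xi),v_b(\xi),v_b'(\xi))$ is exactly the region \eqref{R1}. For the bases $2$ and $4$, relation \eqref{R3} reads $v_4'\le v_2'\le 2v_4'+1$, and all such pairs occur. So $v_b'$, unlike $v_b$, may change when $b$ is replaced by a power.
\end{remark}

\begin{remark}
The family with $v_1=v_b=v_b'=1$ for all $b\ge2$ is admissible. Hence there is a set of Hausdorff dimension $1/2$ of numbers with irrationality exponent $2$ that have the following property in every base $b$: for infinitely many $n$, the $n$th digit is followed by a run of $n-o(n)$ digits $0$ or of $n-o(n)$ digits $b-1$.
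\end{remark}

\subsection{Normality}
A number with $v_b(\xi)>0$ is not normal to base $b$, because of its long runs of one digit. This turns out to be the only obstruction.

\begin{theorem}\label{normal}
Let $\vv$ be admissible. Then \eqref{dimformula} remains true when $E(\vv)$ is replaced by the set of those $\xi\in E(\vv)$ that are normal to every base $b\in\cB$ with $v_b=0$.
\end{theorem}

\begin{remark}
Absolutely normal numbers with large irrationality exponent are provided by the measures of Kaufman \cite{Kaufman}, and Bugeaud \cite{Bu02} showed that there are absolutely normal Liouville numbers. By Theorem~\ref{normal} we may also prescribe all the exponents $v_b'$ of such a number, subject to \eqref{R1} and \eqref{R3}. For example, there is an absolutely normal $\xi$ with $v_b'(\xi)=\infty$ when $b$ is a power of $2$ and $v_b'(\xi)=0$ for all other $b$.
\end{remark}

\section{The joint spectrum for arbitrary sets of denominators}\label{s3}

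\subsection{A general criterion}
For an infinite set $\cQ\subseteq\N$ and irrational $\xi$, let $\mu_{\cQ}(\xi)$ be the supremum of the $t$ such that
\[
\min_{A\in\Z}\left|\xi-\frac{A}{D}\right|<D^{-t}\qquad\text{for infinitely many } D\in\cQ.
\]
Clearly $\mu_\cQ(\xi)\ge1$. Let
\[
\gamma(\cQ):=\inf\Big\{\sigma>0:\ \sum_{D\in\cQ}D^{1-\sigma}<\infty\Big\}\in[1,2].
\]
This is the critical exponent in the theorem of Borosh and Fraenkel \cite{BF}.

Fix a non-empty, finite or countable, family $(\cQ_i)$ of infinite subsets of $\N$. Put $\gamma_i:=\gamma(\cQ_i)$, fix values $\mu_i\in[\gamma_i,\infty]$, and let
\[
E:=\{\xi\in\R\setminus\Q:\ \mu_{\cQ_i}(\xi)=\mu_i \text{ for all } i\}.
\]
For $q\in\N$ define the \textit{height}
\[
h_i(q):=\min\{D\in\cQ_i:\ q\mid D\}\ \ge q,
\]
with $h_i(q)=\infty$ if there is no such $D$. Negative powers of $\infty$ are $0$, and $x^\infty=\infty$ for $x>1$. For an index $i$, a real number $0<t<\mu_i$ and a finite set $J$ of indices, put
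\[
\cA(i,t,J):=\{q\ge 2:\ h_i(q)<\infty \ \text{ and }\ h_i(q)^t\le h_j(q)^{\mu_j}\text{ for all } j\in J\}.
\]
A fraction with such a denominator can approximate $\xi$ to order $t$ with respect to $\cQ_i$ without being too close with respect to the sets $\cQ_j$, $j\in J$. Finally, for $\cA\subseteq\N$ let
\[
g_i(\cA):=\inf\Big\{\sigma>0:\ \sum_{q\in\cA}q\,h_i(q)^{-\sigma}<\infty\Big\},
\qquad\text{and put}\qquad
\Delta:=\inf_{i,t,J}\frac{g_i(\cA(i,t,J))}{t}.
\]
By Lemma~\ref{reduced} below we have $g_i(\cA)\le\gamma_i$. In particular $\Delta\le1$.

\begin{theorem}\label{general}
The set $E$ is non-empty if and only if all the sets $\cA(i,t,J)$ are infinite. In that case, for every interval $I$,
\[
\dim_H(E\cap I)=\Delta,\qquad \dim_P(E\cap I)=1.
\]
\end{theorem}

\begin{remark}
The assumption $\mu_i\ge\gamma_i$ is no restriction if $\gamma_i=1$ or $\cQ_i=\N$, and these are the only cases needed for Section~\ref{s2}. For sets such as the squares or the primes we make no claim about values below $\gamma_i$.
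\end{remark}

\subsection{Test sets}
In practice the criterion is checked along one well chosen set of denominators for each index.

\begin{corollary}\label{test}
Suppose that for every $i$ there is an infinite set $\cT_i\subseteq\N$ such that $\gamma(\cT_i)=\gamma_i$, the ratio $h_i(q)/q$ is bounded on $\cT_i$, and
\begin{equation}\label{testcond}
\liminf_{q\to\infty,\ q\in\cT_i}\ \mu_j\,\frac{\log h_j(q)}{\log q}\ \ge\ \mu_i\qquad\text{for every } j.
\end{equation}
Then $E\neq\emptyset$ and $\Delta=\inf_i \gamma_i/\mu_i$.
\end{corollary}

\begin{proof}
By \eqref{testcond}, each set $\cA(i,t,J)$ contains all large elements of $\cT_i$. Hence it is infinite, and
\begin{equation}\label{gequal}
\gamma_i=g_i(\cT_i\cap\cA(i,t,J))\le g_i(\cA(i,t,J))\le\gamma_i .
\end{equation}
Now apply Theorem~\ref{general}.
\end{proof}

As a first example, for a non-empty finite set $S$ of primes let $\mu_S(\xi)$ be the exponent attached to the positive integers whose prime factors all lie in $S$. It is non-decreasing in $S$, and lies between $1$ and the irrationality exponent.

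\begin{corollary}\label{Sunits}
Let $\mu\in[2,\infty]$, and let $\mu_S\in[1,\mu]$ satisfy $\mu_S\le\mu_{S'}$ for $S\subseteq S'$. The numbers $\xi$ with irrationality exponent $\mu$ and $\mu_S(\xi)=\mu_S$ for all $S$ form a non-empty set of Hausdorff dimension $\min\{2/\mu,\ \inf_S 1/\mu_S\}$.
\end{corollary}

\begin{proof}
For $\N$ we take the primes as test set. A large prime has infinite height with respect to any given $S$. For $S$ we take the powers $q$ of $\prod_{p\in S}p$. The height of $q$ with respect to $S'$ is $q$ if $S\subseteq S'$ and is infinite otherwise. So Corollary~\ref{test} applies.
\end{proof}

\section{Outline of the proofs}\label{s4}

Theorem~\ref{general} is proved in Section~\ref{s5}. We construct a random number $\xi$ in widely separated stages. At stage $k$ we pick a random reduced fraction $\alpha_k$, the \textit{centre}, with denominator in one of the sets $\cA(i,t,J)$. We then confine $\xi$ to an interval at a prescribed distance from $\alpha_k$. The centres give the lower bounds for the exponents, and by the definition of $\cA(i,t,J)$ they respect the upper bounds. The main point is that $\xi$ is almost as unlikely to be close to any \emph{other} fraction as a Lebesgue random point would be. This holds at all scales, including those at which the law of $\xi$ is very singular.

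In Section~\ref{s6} we exhibit test sets for the exponents $v_1$, $v_b$ and $v_b'$. The only deep input is a bound for $\gcd(b^p-1,c^s-1)$. Section~\ref{s7} adds a second moment estimate for Weyl sums. The results depend on each other as follows.

\medskip
\begin{center}
\begin{tikzpicture}[->,>=stealth]
\node (a) at (0,0) {\bf Theorem \ref{general}};
\node (b) at (3.6,0) {Corollary \ref{test}};
\node (c) at (8,0) {\bf Theorem \ref{main}};
\node (d) at (11.6,0) {Corollary \ref{ABcor}};
\node (e) at (3.6,-1.3) {Corollary \ref{Sunits}};
\node (f) at (8,-1.3) {\bf Theorem \ref{normal}};
\draw (a)--(b);
\draw (b)--node[above]{\footnotesize Theorem \ref{gcd}}(c);
\draw (c)--(d);
\draw (b)--(e);
\draw[dashed] (c)--node[right]{\footnotesize same construction}(f);
\end{tikzpicture}
\end{center}

\section{Proof of Theorem~\ref{general}}\label{s5}

\subsection{Reduced fractions}
We first express the exponents through the heights $h_i$.

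\begin{lemma}\label{reduced}
Let $i$ be an index.
\begin{itemize}
\item[(a)] For irrational $\xi$, the exponent $\mu_{\cQ_i}(\xi)$ is the supremum of the $t>0$ such that $|\xi-a/q|<h_i(q)^{-t}$ for infinitely many reduced fractions $a/q$.
\item[(b)] The series $\sum_{q\ge1}q\,h_i(q)^{-\sigma}$ converges for $\sigma>\gamma_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $|\xi-A/D|<D^{-t}$ for infinitely many $D\in\cQ_i$. Write $A/D=a/q$ in lowest terms, so that $h_i(q)\le D$. These fractions tend to the irrational number $\xi$, so infinitely many of them are distinct. Conversely, a fraction with $|\xi-a/q|<h_i(q)^{-t}$ can be written with denominator $h_i(q)\in\cQ_i$. Each $q$ allows finitely many $a$, and $h_i(q)\ge q$. So infinitely many fractions give infinitely many elements of $\cQ_i$.

(b) Group the terms according to $D=h_i(q)$ and use $\sum_{q\mid D}q\le D(1+\log D)$.
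\end{proof}

We need two counting facts. The second is the classical overlap count of Duffin and Schaeffer \cite{DS}. As usual $\varphi$ is Euler's function.

\begin{lemma}\label{count}
\leavevmode
\begin{itemize}
\item[(a)] There is $q_*$ such that for all $q\ge q_*$, every interval $B$ of length $|B|\ge q^{-1/2}$ contains between $\frac12\varphi(q)|B|$ and $2\varphi(q)|B|$ reduced fractions with denominator $q$.
\item[(b)] For $q,q'\in\N$ and $\delta>0$, there are at most $2\delta qq'$ pairs $(a,a')\in\Z^2$ with
\[
0\le a<q,\qquad 0<\left|\frac aq-\frac{a'}{q'}\right|\le\delta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By M\"obius inversion, the count differs from $\varphi(q)|B|$ by at most the number of divisors of $q$. This is $q^{o(1)}$, whereas $\varphi(q)|B|\ge q^{1/2-o(1)}$.

(b) Let $d=\gcd(q,q')$. The integer $aq'-a'q$ is a non-zero multiple of $d$ of modulus at most $\delta qq'$, so it takes at most $2\delta qq'/d$ values. Each value determines $a$ modulo $q/d$, and hence arises from at most $d$ pairs.
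\end{proof}

\subsection{Necessity and the upper bound}
Fix $i,t,J$ and choose $t<t'<\mu_i$. Let $\xi\in E$. By Lemma~\ref{reduced}(a), infinitely many reduced fractions satisfy $|\xi-a/q|<h_i(q)^{-t'}$. For $j\in J$ with $\mu_j<\infty$, all but finitely many of them also satisfy
\[
|\xi-a/q|\ge h_j(q)^{-\mu_jt'/t}.
\]
The two inequalities give $h_i(q)^t\le h_j(q)^{\mu_j}$, which is automatic when $\mu_j=\infty$. Hence there are infinitely many $q\in\cA(i,t,J)$ with $|\xi-a/q|<h_i(q)^{-t}$ for some $a$. In particular $\cA(i,t,J)$ is infinite.

If $\xi\in[0,1]$ then $-q<a<2q$. So every point of $E\cap[0,1]$ lies in infinitely many members of a family of intervals whose lengths, raised to the power $\sigma$, sum to at most
\[
\sum_{q\in\cA(i,t,J)}3q\,\big(2h_i(q)^{-t}\big)^{\sigma}.
\]
This is finite when $\sigma t>g_i(\cA(i,t,J))$. Since $E$ is invariant under integer translations, $\dim_H E\le\Delta$.

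\subsection{The construction}\label{construction}
From now on we assume that all the sets $\cA(i,t,J)$ are infinite. After an integer translation, $I$ contains a compact interval $I_0\subseteq(0,1)$. Let $\rho_0$ be its length.

Fix a sequence $(i_k)_{k\ge1}$ in which every index occurs infinitely often, and put
\[
J_k:=\{i_1,\dots,i_k\},\qquad t_k:=\min\{\mu_{i_k},k\}-\frac1{2k}.
\]
Then $\frac12\le t_k<\mu_{i_k}$, and $t_k\to\mu_i$ along the stages with $i_k=i$. Fix infinite sets
\begin{equation}\label{Ak}
\cA_k\subseteq\cA(i_k,t_k,J_k)\qquad\text{with}\qquad G_k:=g_{i_k}(\cA_k)\ge\Delta t_k .
\end{equation}
For Theorem~\ref{general} we may take $\cA_k=\cA(i_k,t_k,J_k)$. A smaller choice will be used in Section~\ref{s7}.

For powers of two $Q\le H$, let
\[
\cD_k(Q,H):=\{q\in\cA_k:\ Q\le q<2Q,\ \ H\le h_{i_k}(q)<2H\}.
\]
These sets partition $\cA_k$. We claim that there are pairs $(Q,H)$ with $Q$ arbitrarily large and
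\begin{equation}\label{block}
Q\cdot\#\cD_k(Q,H)\ge H^{G_k-1/k}.
\end{equation}
If $G_k\le 1/k$, every non-empty $\cD_k(Q,H)$ will do. Suppose that $G_k>1/k$ and that the claim fails. Then for $\sigma=G_k-1/(2k)$ the series defining $G_k$ is, apart from finitely many terms, at most $\sum_H 2(1+\log_2H)H^{-1/(2k)}<\infty$. This contradicts the definition of $G_k$.

We now choose pairs $(Q_k,H_k)$ satisfying \eqref{block}, one after the other, and write
\[
\cD_k:=\cD_k(Q_k,H_k),\qquad W_k:=Q_k\cdot\#\cD_k,\qquad \rho_k:=H_k^{-t_k},\qquad L_k:=(\log\log Q_k)^2 .
\]
Since $q/\varphi(q)\ll\log\log q$, we can take $Q_k\ge \max\{q_*,16\}$ so large that
\begin{equation}\label{growth}
Q_k^{-1/2}\le\frac{\rho_{k-1}}4\qquad\text{and}\qquad \frac{16\,q}{\varphi(q)\rho_{k-1}}\le L_k\quad (q\in\cD_k).
\end{equation}
Observe that
\begin{equation}\label{basic}
\rho_k\le Q_k^{-1/2},\qquad \sum_{q\in\cD_k}q\le 2W_k,\qquad W_k\ge\rho_k^{-(\Delta-2/k)} .
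\end{equation}
The last inequality follows from \eqref{Ak}, \eqref{block} and $t_k\ge\frac12$. By \eqref{growth} and \eqref{basic}, $Q_{k+1}\ge16Q_k$.

All of these parameters are deterministic. The random choices are the following. Given the interval $I_{k-1}$, of length $\rho_{k-1}$, choose $q_k$ uniformly from $\cD_k$. Then choose $\alpha_k$ uniformly among the reduced fractions with denominator $q_k$ in the left half of $I_{k-1}$. By Lemma~\ref{count}(a) there are at least $\varphi(q_k)\rho_{k-1}/4$ of them. Put
\[
I_k:=[\alpha_k+\rho_k,\ \alpha_k+2\rho_k].
\]
As $2\rho_k\le\rho_{k-1}/2$, we have $I_k\subseteq I_{k-1}$. Let $\xi$ be the common point of all the $I_k$, so that
\begin{equation}\label{distance}
\rho_k\le\xi-\alpha_k\le2\rho_k\qquad(k\ge1).
\end{equation}
The rest of Theorem~\ref{general} is contained in the following statement.

\begin{proposition}\label{random}
For any parameters chosen as above, $\xi\in E$ almost surely. Every Borel set that contains $\xi$ almost surely has Hausdorff dimension at least $\Delta$ and packing dimension $1$.
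\end{proposition}

Let $\cF_k$ be the $\sigma$-algebra generated by $\alpha_1,\dots,\alpha_k$. We shall use two properties of the construction. First, by \eqref{growth}, every reduced fraction $a/q$ with $q\in\cD_k$ satisfies
\begin{equation}\label{atom}
\PP(\alpha_k=a/q)\le\frac{4}{\#\cD_k\cdot\varphi(q)\rho_{k-1}}\le\frac{L_k}{W_k}.
\end{equation}
Second, every interval $B$ with $|B|\ge Q_k^{-1/2}$ satisfies
\begin{equation}\label{coarse}
\PP(\xi\in B\mid\cF_{k-1})\le\frac{16|B|}{\rho_{k-1}}\le L_k|B| .
\end{equation}
Indeed, if $\xi\in B$ then by \eqref{distance} the centre $\alpha_k$ lies in a fixed interval of length $|B|+\rho_k\le 2|B|$. By Lemma~\ref{count}(a) this leaves at most $4\varphi(q_k)|B|$ possibilities for $\alpha_k$ once $q_k$ is given. In particular the law of $\xi$ has no atoms, and $\xi$ is almost surely irrational.

\subsection{Competing fractions}
A Lebesgue random point of $[0,1]$ lies within $\delta$ of a fraction with denominator $q'$ with probability at most $2q'\delta$. Once the current centre is set aside, nearly the same bound holds for $\xi$.

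\begin{lemma}\label{key}
Let $k\ge1$, $q'\in\N$ and $\delta\ge Q_{k+1}^{-1/2}$. Then
\[
\PP\big(\,|\xi-a'/q'|\le\delta \text{ for some } a'\in\Z \text{ with } a'/q'\ne\alpha_k\big)\le 384\,L_k\,q'\delta .
\]
\end{lemma}

\begin{proof}
Fix $a'$. If $|\xi-a'/q'|\le\delta$ then $|\alpha_k-a'/q'|\le\delta+2\rho_k$. We condition on $\cF_k$ and apply \eqref{coarse} at stage $k+1$. This gives
\[
\PP\big(|\xi-a'/q'|\le\delta,\ a'/q'\ne\alpha_k\big)\le 32\min\Big\{1,\frac{\delta}{\rho_k}\Big\}\ \PP\big(0<|\alpha_k-a'/q'|\le\delta+2\rho_k\big).
\]
By \eqref{atom}, Lemma~\ref{count}(b) and \eqref{basic}, the sum over $a'$ of the probabilities on the right is at most
\[
\frac{L_k}{W_k}\sum_{q\in\cD_k}2(\delta+2\rho_k)qq'\le 4L_kq'(\delta+2\rho_k).
\]
It remains to note that $(\delta+2\rho_k)\min\{1,\delta/\rho_k\}\le3\delta$.
\end{proof}

We can now compute the exponents of $\xi$. Fix an index $j$ and $0<\varepsilon<1$. For each $q'$ with $Q_1^{1/6}\le h_j(q')<\infty$, define $k$ and $\delta$ by
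\[
Q_k^{1/6}\le h_j(q')<Q_{k+1}^{1/6},\qquad \delta:=h_j(q')^{-\gamma_j-\varepsilon}.
\]
Since $\gamma_j+\varepsilon<3$ we have $\delta\ge Q_{k+1}^{-1/2}$. Moreover $L_k\ll_\varepsilon h_j(q')^{\varepsilon/2}$. So the probability in Lemma~\ref{key} is $\ll_\varepsilon q'h_j(q')^{-\gamma_j-\varepsilon/2}$, and this is summable over $q'$ by Lemma~\ref{reduced}(b). By the Borel--Cantelli lemma, almost surely all but finitely many reduced fractions $a'/q'\notin\{\alpha_1,\alpha_2,\dots\}$ satisfy
\begin{equation}\label{others}
|\xi-a'/q'|>h_j(q')^{-\gamma_j-\varepsilon}.
\end{equation}
For the centres, as soon as $j\in J_k$, we obtain from \eqref{distance} and \eqref{Ak} that
\begin{equation}\label{centres}
|\xi-\alpha_k|\ge\rho_k\ge h_{i_k}(q_k)^{-t_k}\ge h_j(q_k)^{-\mu_j}.
\end{equation}
Let $\varepsilon\to0$ along a sequence. By \eqref{others}, \eqref{centres} and Lemma~\ref{reduced}(a), almost surely
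\[
\mu_{\cQ_j}(\xi)\le\max\{\gamma_j,\mu_j\}=\mu_j .
\]
In the other direction, along the stages with $i_k=j$ we have
\[
\frac{-\log|\xi-\alpha_k|}{\log h_j(q_k)}\ \ge\ \frac{t_k\log H_k-\log2}{\log H_k+\log 2}\ \longrightarrow\ \mu_j ,
\]
so $\mu_{\cQ_j}(\xi)\ge\mu_j$. There are only countably many indices, and therefore $\xi\in E$ almost surely.

\subsection{The lower bounds for the dimensions}
Let $F$ be a Borel set containing $\xi$ almost surely. For the Hausdorff dimension we may assume $\Delta>0$. Fix $0<\sigma<\Delta$, and let $\tilde\xi$, with centres $\tilde\alpha_k$, come from an independent copy of the construction. For small $\delta>0$ define $k$ by
\[
Q_{k+1}^{-1/2}\le\delta<Q_k^{-1/2}.
\]
If $|\xi-\tilde\xi|\le\delta$ then $|\alpha_k-\tilde\alpha_k|\le\delta+\rho_k$. We condition on $\cF_k$ and on the whole second copy, and use \eqref{coarse} at stage $k+1$ to get
\[
\PP(|\xi-\tilde\xi|\le\delta)\le32\min\Big\{1,\frac\delta{\rho_k}\Big\}\ \PP(|\alpha_k-\tilde\alpha_k|\le\delta+\rho_k).
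\]
We separate the cases $\alpha_k=\tilde\alpha_k$ and $\alpha_k\neq\tilde\alpha_k$. By \eqref{atom} and Lemma~\ref{count}(b), the last probability is at most
\[
\frac{L_k}{W_k}+\frac{L_k^2}{W_k^2}\sum_{q,q'\in\cD_k}2(\delta+\rho_k)qq'\ \le\ \frac{L_k}{W_k}+8L_k^2(\delta+\rho_k).
\]
For large $k$ we have $W_k\ge\rho_k^{-\sigma}$ by \eqref{basic}. Also $\min\{1,\delta/\rho_k\}\le(\delta/\rho_k)^\sigma$, because $\sigma<1$. Hence
\[
\PP(|\xi-\tilde\xi|\le\delta)\ll L_k\delta^\sigma+L_k^2\delta\ll\delta^\sigma(\log\log\delta^{-2})^4 .
\]
It follows that $\EE|\xi-\tilde\xi|^{-\sigma'}<\infty$ for every $0<\sigma'<\sigma$. By the potential theoretic method \cite[Section~4.3]{Falconer} we get $\dim_HF\ge\sigma'$, and so $\dim_HF\ge\Delta$.

Finally, suppose that $F$ is covered by countably many bounded sets. The closure of one of them contains $\xi$ with positive probability. By \eqref{coarse}, it takes $\gg Q_k^{1/2}/L_k$ intervals of length $Q_k^{-1/2}$ to cover this closure, so its upper box dimension is $1$. Thus $\dim_PF=1$. This proves Proposition~\ref{random}, and taking $F=E\cap I_0$ we obtain Theorem~\ref{general}. \qed

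\section{Proof of Theorem~\ref{main}}\label{s6}

\subsection{Reduction to test sets}
Admissibility is necessary by Lemma~\ref{necessary}. So let $\vv$ be admissible. For $b\in\cB$ put
\[
\cV_b:=\{b^n:\ n\ge1\},\qquad \cV_b':=\{b^r(b^s-1):\ r,s\ge1\}.
\]
Since $\frac12b^{r+s}\le b^r(b^s-1)<b^{r+s}$, we have
\begin{equation}\label{dictionary}
\mu_\N(\xi)=1+v_1(\xi),\qquad \mu_{\cV_b}(\xi)=1+v_b(\xi),\qquad \mu_{\cV_b'}(\xi)=1+v_b'(\xi).
\end{equation}
Moreover $\gamma(\N)=2$ and $\gamma(\cV_b)=\gamma(\cV_b')=1$. We apply Section~\ref{s3} to the family formed by $\N$ and the sets $\cV_b,\cV_b'$, with prescribed values $1+v_1$, $1+v_b$ and $1+v_b'$. The condition $\mu_i\ge\gamma_i$ holds by \eqref{R1}, and $E=E(\vv)$. As $v_b\le v_b'$, the number $\inf_i\gamma_i/\mu_i$ is the minimum in \eqref{dimformula}. By Theorem~\ref{general} and Corollary~\ref{test}, it therefore suffices to find test sets.

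We write $h_c$ and $h_c'$ for the heights with respect to $\cV_c$ and $\cV_c'$. The height of $q$ with respect to $\N$ is $q$, and $1+v_1$ is the largest prescribed value. So \eqref{testcond} is automatic when $j$ is the index of $\N$, and only $h_c$ and $h_c'$ need to be examined. Below, $c\in\cB$ is fixed. We repeatedly use that $c^r(c^s-1)\ge c^s$ for $r,s\ge1$.

We shall need the following consequence of the Subspace Theorem. It extends a result of Bugeaud, Corvaja and Zannier \cite{BCZ}, who treated equal exponents.

\begin{theorem}[\cite{CZ,HL}]\label{gcd}
Let $b,c\ge2$ be multiplicatively independent integers and let $\varepsilon>0$. There is a constant $C$ such that
\[
\gcd(b^m-1,\,c^n-1)\le C\max\{b^m,c^n\}^{\varepsilon}\qquad\text{for all } m,n\ge1 .
\]
\end{theorem}

\subsection{The exponent $v_1$}\label{testone}
Let $\cT$ be the set of primes $p$ that divide none of the numbers $d^s-1$ with $2\le d\le(\log p)^2$ and $1\le s\le(\log p)^2$. With $Y=(\log X)^2$, every prime $p\le X$ outside $\cT$ divides
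\[
\prod_{2\le d\le Y}\ \prod_{1\le s\le Y}(d^s-1),
\]
so there are $O(Y^3\log Y)$ such primes. Hence $\cT$ has $\gg X/\log X$ elements up to $X$, and $\gamma(\cT)=2$.

For large $p\in\cT$ we have $h_c(p)=\infty$. If $p$ divides $c^r(c^s-1)$ then $s>(\log p)^2$, so $\log h_c'(p)/\log p\to\infty$. Thus \eqref{testcond} holds.

\subsection{The exponents $v_b$}\label{testtwo}
For $\cV_b$ we use the test set $\cV_b$ itself. Let $q=b^n$.

Suppose first that some prime $p$ divides $b$ but not $c$. Then $h_c(q)=\infty$. If $q$ divides $c^r(c^s-1)$ then $p^n$ divides $c^s-1$. By the lifting the exponent lemma,
\[
n\le\operatorname{ord}_p\big(c^{2(p-1)s}-1\big)=\operatorname{ord}_p\big(c^{2(p-1)}-1\big)+\operatorname{ord}_p(s),
\]
where $\operatorname{ord}_p$ is the $p$-adic valuation. So $s\gg p^n$, and $\log h_c'(q)/\log q\to\infty$.

Suppose next that every prime factor of $b$ divides $c$. Then $h_c(q)=c^m$ for some $m$ with $b^n\mid c^m$. Since $q$ is coprime to $c^s-1$, it can divide $c^r(c^s-1)$ only if it divides $c^r$. Hence $h_c'(q)\ge h_c(q)$. By \eqref{R1} and \eqref{R2},
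\[
(1+v_c')\log h_c'(q)\ \ge\ (1+v_c)\log h_c(q)\ \ge\ (1+v_b)\log q .
\]
In both cases \eqref{testcond} holds.

\subsection{The exponents $v_b'$}\label{testthree}
For $\cV_b'$ we use the numbers $q=b^p-1$ with $p$ prime. They form a set with $\gamma=1$, and $h_b'(q)\le bq$. Put
\[
u:=\frac{b^p-1}{b-1}>b^{p/2}.
\]
Modulo a prime factor of $u$, the order of $b$ is $p$ or $1$. In the first case this prime exceeds $p$. In the second case $u$ is congruent to $p$, so the prime equals $p$. Thus $u$ is coprime to $c$ once $p>c$. Consequently $h_c(q)=\infty$, and $q\mid c^r(c^s-1)$ implies
\begin{equation}\label{gcdlower}
b^{p/2}<u\le\gcd(b^p-1,\,c^s-1).
\end{equation}

If $b$ and $c$ are multiplicatively independent, apply Theorem~\ref{gcd} with $\varepsilon<\frac12$. For large $p$ it shows that \eqref{gcdlower} forces $c^s\ge(b^{p/2}/C)^{1/\varepsilon}$. As $\varepsilon$ is arbitrary, $\log h_c'(q)/\log q\to\infty$.

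Otherwise $b=d^m$ and $c=d^n$ for an integer $d\ge2$ and coprime $m,n\ge1$, and so $b^n=c^m$. The right hand side of \eqref{gcdlower} equals $d^{\gcd(mp,ns)}-1$. Therefore $\gcd(mp,ns)>mp/2$, which means that $mp$ divides $ns$. For $p>n$ it follows that $mp$ divides $s$. Hence $h_c'(q)\ge c^{mp}=b^{np}>q^n$, and \eqref{R3} gives
\[
(1+v_c')\log h_c'(q)\ \ge\ n(1+v_c')\log q\ \ge\ (1+v_b')\log q .
\]
So \eqref{testcond} holds in all cases, and Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{normal}}\label{s7}

We run the construction of Section~\ref{construction} for the family of Section~\ref{s6}, with
\[
\cA_k:=\cT_{i_k}\cap\cA(i_k,t_k,J_k),
\]
where the $\cT_i$ are the test sets just found. This choice satisfies \eqref{Ak}, by \eqref{gequal}. In view of Proposition~\ref{random}, it suffices to show the following: if the $Q_k$ grow fast enough, then $\xi$ is almost surely normal to each base $c\in\cB$ with $v_c=0$.

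\subsection{Coincidences modulo $q$}
For a base $c$, let $M_k=M_k(c)$ be the least integer with $c^{M_k}\rho_k\ge1$.

\begin{lemma}\label{classes}
For each $k$ there is a constant $C_k$, depending only on $k$, $i_k$ and $t_k$, such that the following holds if $Q_k$ is large enough. Let $c\in\cB$ with $c\le k$ and $v_c=0$, and suppose that the index of $\cV_c$ lies in $J_k$. Let $1\le\ell\le k$ and $q\in\cD_k$. Then no residue class modulo $q$ contains more than $C_k$ of the numbers $\ell c^m$, $0\le m<M_k$.
\end{lemma}

\begin{proof}
Let $\hat q$ be the largest divisor of $q$ that is coprime to $c$. By Sections~\ref{testone}--\ref{testthree}, for large $q$ we have either $\hat q\ge q^\eta$, where $\eta>0$ depends only on $i_k$, or $\hat q=1$. Suppose that $0\le m'<m<M_k$ and $q\mid \ell c^{m'}(c^{m-m'}-1)$.

If $\hat q\ge q^\eta$ then $c^{m-m'}\ge \hat q/\ell\ge q^{\eta/2}$ for large $q$. On the other hand
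\[
c^m<\rho_k^{-1}\le h_{i_k}(q)^{t_k}\le q^{2t_k}
\]
for large $q$. So a residue class contains at most $1+4t_k/\eta$ of our numbers.

If $\hat q=1$ then $q\mid\ell c^{m'}$. As every prime factor of $q$ divides $c$, this gives $q\mid c^{m'+\ell}$. Using $v_c=0$ and $q\in\cA(i_k,t_k,J_k)$, we obtain
\[
c^{m'+\ell}\ge h_c(q)\ge h_{i_k}(q)^{t_k}\ge\rho_k^{-1}.
\]
Thus $m'\ge M_k-\ell$, and a residue class contains at most $\ell\le k$ of our numbers.
\end{proof}

We choose each $Q_k$ so large that the lemma applies and $L_k\ge C_k$.

\subsection{Weyl sums}
Fix $c\in\cB$ with $v_c=0$ and an integer $\ell\ge1$. Implied constants may depend on $c$ and $\ell$. With $e(x):=\exp(2\pi\sqrt{-1}\,x)$, put
\[
S_N(x):=\sum_{m=0}^{N-1}e(\ell c^mx).
\]
The derivative of $S_N$ is $O(c^N)$. We claim that
\begin{equation}\label{moment}
\EE|S_N(\xi)|^2\ll N(\log N)^4\qquad\text{for all large } N.
\end{equation}
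Let $K_k$ be the largest integer with $c^{K_k}\le Q_k^{1/2}$. Since $\rho_{k-1}^{-1}\le L_k$ and $\rho_k\le Q_k^{-1/2}$, we have $M_{k-1}\le K_k\le M_k$ for large $k$. We distinguish two cases.

Case 1: $K_k\le N\le M_k$. By \eqref{distance} we have $S_N(\xi)=S_N(\alpha_k)+O(1)$. For $q\in\cD_k$, orthogonality of characters and Lemma~\ref{classes} give
\[
\sum_{a=0}^{q-1}|S_N(a/q)|^2=q\cdot\#\{(m,m'):\ 0\le m,m'<N,\ \ \ell c^m\equiv\ell c^{m'}\bmod q\}\le qL_kN .
\]
With \eqref{atom} and \eqref{basic} we deduce $\EE|S_N(\alpha_k)|^2\le2L_k^2N$. Since $N\ge K_k\gg\log Q_k$, we have $L_k\ll(\log N)^2$, and \eqref{moment} follows.

Case 2: $M_{k-1}<N<K_k$. Write $S_N=S_{M_{k-1}}+T$. The first term is covered by Case 1. The function $T$ has period $c^{-M_{k-1}}\le\rho_{k-1}$, and the mean of $|T|^2$ over a period is $N-M_{k-1}$. Hence
\[
\int_{I_{k-1}}|T(x)|^2\,dx\le2\rho_{k-1}N .
\]
Cut $I_{k-1}$ into intervals of length between $Q_k^{-1/2}$ and $2Q_k^{-1/2}$. On each of them $T$ varies by $O(1)$, because $c^N\le Q_k^{1/2}$. Applying \eqref{coarse} to each piece, we get
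\[
\EE\big(|T(\xi)|^2\mid\cF_{k-1}\big)\ll\frac1{\rho_{k-1}}\int_{I_{k-1}}\big(|T(x)|^2+1\big)\,dx\ll N .
\]
This proves \eqref{moment}.

We conclude as in Davenport, Erd\H{o}s and LeVeque \cite{DEL}. By \eqref{moment}, the series $\sum_n|S_{n^2}(\xi)/n^2|^2$ has finite expectation, so $S_{n^2}(\xi)=o(n^2)$ almost surely. For $n^2\le N<(n+1)^2$ we have $|S_N-S_{n^2}|\le2n$, and therefore $S_N(\xi)=o(N)$. Almost surely this holds for all $\ell$ and all the bases $c$ in question. By Weyl's criterion the sequence $(c^m\xi)_{m\ge0}$ is then uniformly distributed modulo $1$, that is, $\xi$ is normal to base $c$. \qed

\section{Proof of Lemma~\ref{necessary}}\label{s8}

Let $\cQ,\widetilde\cQ\subseteq\N$ be infinite and let $\theta\ge1$. Suppose that every $D\in\cQ$ divides some $\widetilde D\in\widetilde\cQ$ with $\widetilde D\ll D^\theta$. A fraction with denominator $D$ can then be written with denominator $\widetilde D$, and so
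\begin{equation}\label{compare}
\theta\,\mu_{\widetilde\cQ}(\xi)\ge\mu_\cQ(\xi).
\end{equation}
We combine this with \eqref{dictionary}, which holds for every base. Dirichlet's theorem gives $v_1\ge1$, and $v_b\ge0$ is trivial. The remaining inequalities in \eqref{R1} follow from \eqref{compare} with $\theta=1$, since $b^N$ divides $b^N(b-1)$ and $\cV_b'\subseteq\N$. If $b^n$ divides $c^m$, then $b^N$ divides $c^{m\lceil N/n\rceil}$, and \eqref{compare} with $\theta=(m\log c)/(n\log b)$ is \eqref{R2}. If $b^n=c^m$, then $b^r(b^s-1)$ divides
\[
b^{nr}(b^{ns}-1)=c^{mr}(c^{ms}-1),
\]
and \eqref{compare} with $\theta=n$ is \eqref{R3}. \qed

\end{document}
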